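\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact Gevrey radius, analyticity and ultra-analytic rigidity for a multi-component peakon system with an arbitrary polynomial function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $2N$-component peakon system of Xia and Qiao, with an arbitrary polynomial function, in Gevrey classes of every index $b>0$. For $b>1$ we obtain an exact formula for the Gevrey radius, valid until the solution breaks down. For $b=1$ we bound the radius of analyticity from below by a multiple of the $3/2$ power of the Jacobian of the flow, and show that this exponent is sharp. In both cases the data-to-solution map is continuous on the whole lifespan. For $b<1$ we prove that the periodic problem is ill-posed for every $N$ and every polynomial. In particular, a nonconstant periodic solution of the Camassa--Holm or FORQ equation can be ultra-analytic only on a set of times of logarithmic capacity zero.
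\end{abstract}

\section{Introduction}

Xia and Qiao \cite{XQ} found an integrable Camassa--Holm system with $2N$ components (2NCH) that contains a free function $H$. For $U=(u_1,\dots,u_N)^T$, $V=(v_1,\dots,v_N)^T$ and $W=(U,V)$, put
\[
m=U-U_{xx},\quad n=V-V_{xx},\quad \alpha=U-U_x,\quad \beta=V+V_x,\quad \kappa=(N+1)^{-2}.
\]
The system reads
\begin{equation}\label{sys}
\left\{\begin{array}{l}
m_t=(mH)_x+\A m,\\
n_t=(nH)_x-\A^Tn,
\end{array}\right.
\qquad
\A=(H+\kappa\,\alpha\cdot\beta)\,\mathrm{Id}+\kappa\,\alpha\beta^T .
\end{equation}
Throughout, $H$ is a real polynomial of degree $d$ in $(W,W_x)$, $D=\max\{d,2\}$, solutions are real-valued, and $\K$ denotes $\R$ or $\T=\R/2\pi\mathbb Z$.

Several well-known equations arise when $N=1$. The choice $v=2$, $H=-u$ gives the Camassa--Holm (CH) equation \cite{CH},
\[
m_t+um_x+2u_xm=0 .
\]
The choice $H=-\frac12\alpha\beta$ gives the Song--Qu--Qiao (SQQ) system \cite{SQQ},
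\[
m_t+\tfrac12(\alpha\beta m)_x=0,\qquad n_t+\tfrac12(\alpha\beta n)_x=0,
\]
which becomes the FORQ equation when $u=v$. Zhang and Yin \cite{ZY} proved that (\ref{sys}) is locally well-posed in Besov spaces on the line, and that breakdown occurs exactly when $\|(m,n)\|_\infty$ becomes unbounded.

The local analytic and Gevrey theory of such equations rests on Ovsyannikov type theorems \cite{BHP1,LY}. By this method Hu and Qiao \cite{HQ} solved (\ref{sys}) for data in the Gevrey--Sobolev space $G^{1,s+2,b}$, with $s>\frac12$ and $b\ge1$, and proved continuous dependence. Their solution has Gevrey radius at least $\delta$ for $|t|<T'(1-\delta)^b/(2^b-1)$, where $T'$ depends on the Gevrey norm of the datum. The radius guaranteed is thus $1-C|t|^{1/b}$, and it reaches zero at a time unrelated to breakdown.

Persistence for all time has been proved for particular CH type equations \cite{CGS,BHP2,HY,Ya}. For CH with momentum of one sign, the best lower bound for the radius of analyticity known to us is the double exponential $L_3\exp(-L_1e^{L_2t})$ of Barostichi, Himonas and Petronilho \cite{BHP2}. For the Euler equations, Kukavica and Vicol \cite{KV} estimated the Gevrey radius using Lagrangian coordinates, and Constantin, Kukavica and Vicol \cite{CKV} showed that the Lagrangian radius is conserved for a short time.

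Our goal is to find what actually happens to the radius in (\ref{sys}). Let $q$ be the flow of the velocity $-H$. There are three regimes.
\begin{itemize}
\item If $b>1$, the pointwise Gevrey radius at $q(t,x)$ \emph{equals} $q_x(t,x)$ times the initial radius at $x$, on the whole lifespan. This gives an exact formula for the radius in the spaces of \cite{HQ} (Theorem \ref{gev}).
\item If $b=1$, the radius is at least a constant times $q_x^{3/2}$ as long as $W$ and $W_x$ stay bounded, and the exponent is sharp (Theorems \ref{ana} and \ref{sharp}). For CH we obtain $ce^{-Ct}$ in place of the double exponential.
\item If $b<1$, periodic solutions are rigid (Theorem \ref{rigid}). It follows that on the circle the hypothesis $b\ge1$ of \cite{HQ} is necessary for every $N$ and $H$.
\end{itemize}
Viewing a peakon equation as an ordinary differential equation for its flow is a known device \cite{Mi,GL}, and the idea of a conserved Lagrangian radius comes from \cite{CKV}. Here the Lagrangian system is local in $x$, so we can estimate Taylor series at one label at a time. The rigidity theorem uses a different argument, based on the complex flow and the $\cos\pi\rho$ theorem.

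Section 2 contains the function spaces and the Lagrangian formulation. Sections 3 and 4 treat $b>1$ and $b=1$. Section 5 proves continuity of the data-to-solution map, and Section 6 treats $b<1$.

\section{Preliminaries}

Norms of vectors are sums of the norms of their components.

\begin{definition}
For $\delta,b>0$ and $s\ge0$, the space $G^{\delta,s,b}(\K)$ has the norm
\[
\|f\|_{\delta,s,b}=\big\|(1+\xi^2)^{s/2}e^{\delta|\xi|^{1/b}}\hat f\big\|_2 .
\]
The \emph{radius} and the \emph{pointwise radius} of a smooth function $f$ are
\[
\delta_b(f)=\sup\{\delta:f\in G^{\delta,s,b}\},\qquad
r_b(f,x)=\liminf_{k\to\infty}\Big(\frac{k!^b}{|\partial^kf(x)|}\Big)^{1/k}.
\]
\end{definition}

The number $\delta_b(f)$ does not depend on $s$, and $r_1(f,x)$ is the radius of convergence of the Taylor series at $x$.

\begin{lemma}\label{four}
We have $\|\partial^kf\|_2\le Ck!^b(b/\delta)^{bk}\|f\|_{\delta,0,b}$. Conversely, if $\|\partial^kf\|_2\le Bk!^bL^k$ for all $k$ and $\delta<bL^{-1/b}$, then $\|f\|_{\delta,s,b}\le C(\delta,s,b,L)B$. Hence, for $f\in H^\infty(\K)$,
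\[
\big(b/\delta_b(f)\big)^b=\limsup_{k\to\infty}\big(\|\partial^kf\|_2/k!^b\big)^{1/k}.
\]
\end{lemma}

\begin{proof}
For $X\ge0$ and $0<\vartheta<1$ we have
\[
\frac{X^k}{k!}\le e^X,\qquad e^{\vartheta X}\le\frac1{1-\vartheta}\sup_k\frac{X^k}{k!}.
\]
Raise both inequalities to the power $b$. In the first, take $X=\delta|\xi|^{1/b}/b$. In the second, take $X=(|\xi|/L')^{1/b}$, with $L'>L$ close to $L$ and $\vartheta$ close to $1$, and bound the supremum by the sum. Plancherel's theorem gives the claims.
\end{proof}

For $b\ge1$ and a formal series $f=\sum f_kz^k$, put
\[
\|f\|_\rho=\sum_{k\ge0}\frac{|f_k|\rho^k}{k!^{\,b-1}},\qquad \mathcal If=\int_0^zf .
\]
For a smooth function, $\|f\|_{\rho,x}$ is this norm of its Taylor series at $x$.

\begin{lemma}\label{alg}
Let $b\ge1$ and $\theta=2^{1-b}$. The following also hold for series truncated at a fixed order.
\begin{enumerate}
\item[(i)] $\|fg\|_\rho\le\|f\|_\rho\|g\|_\rho$.
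\item[(ii)] $\|fg\|_\rho\le\|f\|_{\theta\rho}\|g\|_\rho+\|f\|_\rho\|g\|_{\theta\rho}$. Consequently, for a polynomial $P$, we have $\|P(f)\|_\rho\le C(1+\|f\|_\rho)$, where $C$ depends only on $P$ and a bound for $\|f\|_{\theta\rho}$.
\item[(iii)] If $g_0=0$, then $\|g^l\|_\rho\le\|g\|_\rho^l/l!^{\,b-1}$.
\item[(iv)] If $l\ge1$ and $f_k=0$ for $k<l-1$, then $\|\mathcal If\|_\rho\le\rho\,l^{-b}\|f\|_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compared with the product of the norms, the term $f_jg_l$ carries the extra factor $\binom{j+l}{j}^{1-b}\le\theta^{\min(j,l)}$. This gives (i) and the first part of (ii). The second part follows by induction on the degree. For (iii), a multinomial coefficient with $l$ positive lower entries is at least $l!$. Part (iv) is immediate.
\end{proof}

Fourier versions of (ii) are standard; see for example \cite{BMM}.

Let $C_b^k$ be the space of functions on $\R$ with bounded continuous derivatives up to order $k$. A \emph{solution} on an interval $I$ is one that belongs to $C^1(I;C_b^k)$ for every $k$. This class includes periodic solutions and the reduction $v=2$. Define
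\begin{equation}\label{flow}
q_t=-H(W,W_x)(t,q),\qquad q(0,x)=x,
\end{equation}
and
\begin{gather*}
J=q_x=\exp\Big(-\int_0^tH_x(\tau,q)\,d\tau\Big),\qquad Z=(Z^0,Z^1)=(W,W_x)\circ q,\\
p=(\mu,\nu)=J\,(m,n)\circ q,\qquad Y=(J,p).
\end{gather*}
Thus $p_0=(m_0,n_0)$. By (\ref{sys}) and the chain rule,
\begin{gather}
Z_x=S(Z)Y:=(JZ^1,\ JZ^0-p),\label{Zx}\\
J_t=-H'(Z)S(Z)Y,\qquad \mu_t=\A(Z)\mu,\qquad \nu_t=-\A(Z)^T\nu .\label{Yt}
\end{gather}
We write (\ref{Yt}) as $Y_t=K(Z)Y$, where the matrix $K$ is a polynomial of degree at most $D$. Inverting $1-\partial_x^2$ gives
\begin{equation}\label{Zint}
Z^0-Z^1=\int_{-\infty}^xe^{q(y)-q(x)}p(y)\,dy,\qquad
Z^0+Z^1=\int_x^\infty e^{q(x)-q(y)}p(y)\,dy .
\end{equation}

\begin{lemma}\label{lag}
Let $W_0\in C_b^\infty$. There is a unique solution with datum $W_0$ on a maximal interval $I=(T_-,T_+)$, and it is periodic if $W_0$ is. Moreover:
\begin{enumerate}
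\item[(i)] $|T_\pm|\ge c(1+\|p_0\|_\infty)^{-D}$, and $\|(m,n)\|_\infty$ is unbounded near any finite endpoint of $I$.
\item[(ii)] The map $t\mapsto(q-x,p)\in C_b^1\times C_b^0$ is real analytic. On compact subintervals of $I$ it depends continuously on $p_0\in C_b^0$.
\item[(iii)] For $0<T<T_+$,
\begin{equation}\label{zeta}
\zeta(x):=\sup_{0\le t\le T}|Z(t,x)|\le C\int_\R e^{-|x-y|}|p_0(y)|\,dy,
\end{equation}
where $C$ depends only on $T$, $\sup\zeta$, $H$ and $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Formula (\ref{Zint}) defines $Z\in C_b^{k+1}$ as an entire function of $(q-x,p)\in C_b^{k+1}\times C_b^k$, bounded on bounded sets. So $q_t=-H(Z)$ and the equations for $p$ form an analytic ordinary differential equation in each of these spaces. Its solutions satisfy (\ref{Zx}) and (\ref{Yt}).

If $Y$ is bounded in $C_b^k$, then (\ref{Zx}) bounds $Z$ in $C_b^{k+1}$, and the linear equation (\ref{Yt}) then bounds $Y$ in $C_b^{k+1}$. Hence the existence interval does not depend on $k$. Let $I$ be its maximal subinterval about $0$ on which $\inf_xJ>0$. There $W=Z^0\circ q^{-1}$ solves (\ref{sys}). Conversely, every solution of (\ref{sys}) solves the ordinary differential equation. This proves existence, uniqueness and (ii).

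Put $y(t)=\|(m,n)(t)\|_\infty$. Then $|Z|\le Cy$ and $|H_x|+|\A|\le C(1+y)^D$. Integration along characteristics gives $y(t)\le y(0)+C|\int_0^t(1+y)^{D+1}|$, and hence the lower bound for $|T_\pm|$. While $y$ is bounded on a finite interval, so are $q-x$, $J$, $1/J$ and $p$, and the solution continues. This proves (i). Finally, on $[0,T]$ we have $|q-x|\le C$ and $|p|\le C|p_0|$, so (iii) follows from (\ref{Zint}).
\end{proof}

By (i), $I$ is also the Sobolev lifespan of \cite{ZY}. We write our estimates for $t\ge0$. They hold backward in time with the same proofs.

\section{Gevrey regularity and the exact radius}

\begin{theorem}\label{gev}
Let $b>1$, $W_0\in C_b^\infty$ and $t\in I$. Then, for every $x$,
\begin{equation}\label{law}
r_b\big(W(t),q(t,x)\big)=q_x(t,x)\,r_b(W_0,x).
\end{equation}
If $W_0\in G^{\delta_0,s,b}(\K)$ for some $\delta_0>0$, then $\delta_b(W(t))>0$ and
\begin{equation}\label{formula}
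\Big(\frac{b}{\delta_b(W(t))}\Big)^b=\limsup_{k\to\infty}\Big(\frac{\|q_x(t,\cdot)^{-k}\,\partial^kW_0\|_2}{k!^b}\Big)^{1/k}.
\end{equation}
In particular,
\begin{equation}\label{two}
\delta_b(W_0)\big(\inf_xq_x\big)^{1/b}\le\delta_b(W(t))\le\delta_b(W_0)\big(\sup_xq_x\big)^{1/b}.
\end{equation}
\end{theorem}

The proof rests on two lemmas. The first works in Lagrangian variables and also covers $b=1$. Set
\[
\lambda(t)=1+\|(W,W_x)(t)\|_\infty,\qquad \Lambda(t)=\int_0^t\lambda(\tau)^D\,d\tau .
\]

\begin{lemma}\label{key}
Let $b\ge1$, $0<T<T_+$ and $0<\rho\le R$. Fix $x$ with $1+\|p_0\|_{\rho,x}\le M$. There is $C_0=C_0(H,N)$ such that, with
\[
\rho_1=\min\{\rho,\ (4M)^{-1}e^{-C_0\Lambda(T)}\},
\]
the following hold for $0\le t\le T$.
\begin{enumerate}
\item[(a)] $\|Y(t)\|_{\rho_1,x}\le Me^{C_0\Lambda(t)}$ and $1+\|Z(t)\|_{\rho_1,x}\le2\lambda(t)$.
\item[(b)] Let $r=\rho$ if $b>1$, and $r=\rho_1$ if $b=1$. Then
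\[
\|Y(t)\|_{r,x}\le C,\qquad \|Z(t)\|_{r,x}\le C\big(\|p_0\|_{\rho,x}+\zeta(x)\big),
\]
where $C$ depends only on $H,N,b,M,R,T$ and $\sup_{[0,T]}\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the subscript $x$. We work with series truncated at a fixed order, so all norms are finite and continuous in $t$. The bounds will not depend on that order. By (\ref{Zx}), the Taylor series satisfy
\begin{equation}\label{volt}
Z=Z(t,x)+\mathcal I\big(S(Z)Y\big).
\end{equation}

(a) Since $\|S(Z)Y\|_{\rho_1}\le(1+\|Z\|_{\rho_1})\|Y\|_{\rho_1}$, we get
\[
1+\|Z\|_{\rho_1}\le\lambda+\rho_1\|Y\|_{\rho_1}(1+\|Z\|_{\rho_1}).
\]
As long as $\rho_1\|Y\|_{\rho_1}\le\frac12$, it follows that $1+\|Z\|_{\rho_1}\le2\lambda$. Then $\|K(Z)Y\|_{\rho_1}\le C_0\lambda^D\|Y\|_{\rho_1}$, and Gronwall's inequality gives $\|Y\|_{\rho_1}\le Me^{C_0\Lambda(t)}$. This implies $\rho_1\|Y\|_{\rho_1}\le\frac14$. By continuity, the bounds hold on all of $[0,T]$.

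(b) Let $b>1$, so that $\theta<1$. Suppose that $\sigma\le\rho$ and $\|Y\|_{\theta\sigma}+\|Z\|_{\theta\sigma}\le B$ on $[0,T]$. By Lemma \ref{alg}(ii),
\begin{equation}\label{tame}
\|S(Z)Y\|_\sigma+\|K(Z)Y\|_\sigma\le C_B(1+\|Y\|_\sigma+\|Z\|_\sigma).
\end{equation}
Split $Z$ into the terms of order less than $l$ and the rest. From (\ref{volt}) and Lemma \ref{alg}(iv),
\[
\|Z\|_\sigma\le\theta^{-l}B+Rl^{-b}C_B(1+\|Y\|_\sigma+\|Z\|_\sigma).
\]
Choose $l$ with $Rl^{-b}C_B\le\frac12$. Then $\|Z\|_\sigma\le C(1+\|Y\|_\sigma)$. Now (\ref{tame}) and Gronwall's inequality bound $\|Y\|_\sigma$, and hence $\|Z\|_\sigma$, on $[0,T]$.

Starting from (a), we can therefore multiply the radius by $1/\theta$ repeatedly until it reaches $\rho$. The number of steps is bounded in terms of $b$, $M$, $R$ and $\Lambda(T)$. So $\|Y\|_r+\|Z\|_r\le C$. For $b=1$ this bound is part (a).

The linear equations for $p$ now give $\|p\|_r\le C\|p_0\|_\rho$. Write (\ref{volt}) as
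\[
Z=Z(t,x)-\mathcal I(0,p)+\mathcal LZ,\qquad \mathcal LZ=\mathcal I(JZ^1,JZ^0).
\]
Each application of $\mathcal L$ raises the order of vanishing by one. By Lemma \ref{alg}(iv), the norm of $\mathcal L^l$ is at most $(r\|J\|_r)^l/l!$. Summing the Neumann series gives
\[
\|Z\|_r\le e^{r\|J\|_r}\big(|Z(t,x)|+r\|p\|_r\big),
\]
which proves (b).
\end{proof}

\begin{lemma}\label{eul}
In the setting of Lemma \ref{key}, let $b>1$ and $0<\varepsilon<1$. Then, for all $k\ge0$ and $0\le t\le T$,
\[
|(\partial^kW)(t,q(t,x))|\le\frac{C\,k!^b}{\big((1-\varepsilon)\rho J(t,x)\big)^k}\big(\|p_0\|_{\rho,x}+\zeta(x)\big).
\]
The constant now depends also on $\varepsilon$ and $\inf_{[0,T]\times\R}J$.
\end{lemma}

\begin{proof}
Put $j=J(t,x)$. As a formal series, $q(t,x+z)-q(t,x)=jz(1+g(z))$, where $g_0=0$ and $\|g\|_\rho\le\|J\|_{\rho,x}/j\le C$. Since $b>1$, Lemma \ref{alg}(iii) gives $\|g^l\|_\rho\le C_\varepsilon\varepsilon^l$. Hence, for $k\ge1$,
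\[
\|(1+g)^{-k}\|_\rho\le C_\varepsilon\sum_{l\ge0}\binom{k+l-1}{l}\varepsilon^l=C_\varepsilon(1-\varepsilon)^{-k}.
\]
Let $f$ be the Taylor series of $Z^0$ at $x$. The Lagrange inversion formula gives
\[
\frac{(\partial^kW)(t,q(t,x))}{k!}=\frac1{k\,j^k}\,[z^k]\Big(zf'(z)\,(1+g(z))^{-k}\Big),
\]
where $[z^k]$ denotes the coefficient of $z^k$. Only the terms of $zf'$ of order at most $k$ contribute, and their norm is at most $k\|f\|_\rho$. So the right side is at most
\[
C_\varepsilon\,k!^{\,b-1}\big((1-\varepsilon)\rho j\big)^{-k}\|f\|_\rho
\]
in absolute value. Lemma \ref{key}(b) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gev}]
If $\rho<r_b(W_0,x)$, then $\|p_0\|_{\rho,x}<\infty$, because differentiation does not decrease $r_b$. Lemma \ref{eul} then gives ``$\ge$'' in (\ref{law}). For the reverse inequality, start from $W(t)$ and solve back to time $0$. The corresponding flow is $q(t,\cdot)^{-1}$.

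For (\ref{formula}), call a positive function $\omega$ on $\K$ a weight if $\omega$, $1/\omega$ and $\omega'$ are bounded. Put
\[
\Theta_\omega(f)=\limsup_{k\to\infty}\big(\|\omega^k\partial^kf\|_2/k!^b\big)^{1/k},
\]
and define a weight $\tilde\omega$ by $\tilde\omega\circ q=\omega J$ at time $t$. We claim that
\begin{equation}\label{theta}
\Theta_{\tilde\omega}(W(t))=\Theta_\omega(W_0).
\end{equation}
Take $L>\Theta_\omega(W_0)$. There is $L_1<L$ such that $\|\omega^k\partial^kp_0\|_{H^1}\le Ck!^bL_1^k$ for all $k$. By Minkowski's and Sobolev's inequalities,
\[
\Gamma(x):=\|p_0\|_{\omega(x)/L,\,x}=\sum_{k\ge0}\frac{\omega(x)^k|\partial^kp_0(x)|}{k!^bL^k}
\]
belongs to $L^2\cap L^\infty$. Apply Lemma \ref{eul} at each $x$ with $\rho=\omega(x)/L$. This gives, with one constant for all $x$,
\[
\big|(\tilde\omega^k\partial^kW(t))\circ q\big|\le Ck!^b\Big(\frac L{1-\varepsilon}\Big)^k(\Gamma+\zeta).
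\]
By (\ref{zeta}), $\zeta\in L^2(\K)$. Since $J$ is bounded, we obtain $\Theta_{\tilde\omega}(W(t))\le L/(1-\varepsilon)$. This proves ``$\le$'' in (\ref{theta}), and shows that $\delta_b(W(t))>0$. Solving backward gives equality.

Finally, choose $\omega=1/J(t,\cdot)$, so that $\tilde\omega=1$. Lemma \ref{four} gives (\ref{formula}), and (\ref{two}) follows.
\end{proof}

\begin{remark}
For $0\le t<T_+$, (\ref{two}) gives
\[
\delta_b(W(t))\ge\delta_b(W_0)\exp\Big(-\frac1b\int_0^t\sup_xH_x\,d\tau\Big).
\]
The initial loss of radius is therefore $O(t)$, compared with $O(t^{1/b})$ in \cite{HQ}. The Gevrey lifespan is all of $I$, and its lower bound in Lemma \ref{lag} involves no Gevrey norm.
\end{remark}

\section{Analyticity}

In this section $b=1$. We assume that
\begin{equation}\label{M}
M:=1+\sup_x\|p_0\|_{\rho,x}<\infty\quad\text{for some }\rho>0 .
\end{equation}
This holds if $W_0$ has a bounded holomorphic extension to a strip. For $W_0\in G^{\delta_0,s,1}$ it holds with any $\rho<\delta_0$.

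\begin{theorem}\label{ana}
For $0\le t<T_+$ and $x\in\R$, the function $W(t)$ extends holomorphically, with bound $2\lambda(t)$, to the disc with centre $q(t,x)$ and radius
\begin{equation}\label{R}
\mathcal R(t,x)=c_0\,e^{-\frac32C_0\Lambda(t)}\,q_x(t,x)^{3/2},\qquad
c_0=\frac{\min\{\rho,(4M)^{-1}\}}{8\sqrt{8M}} .
\end{equation}
If $W_0\in G^{\delta_0,s,1}(\K)$ and $\rho<\delta_0$, then $\delta_1(W(t))\ge\inf_x\mathcal R(t,x)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{key}(a) with $T=t$. The bounds are uniform in $x$, so $Y(t)$, $Z(t)$ and $q(t)$ extend holomorphically to $|\im z|<\rho_1$. There $|J|\le M_1:=Me^{C_0\Lambda(t)}$. By Cauchy's estimate, $|J_{zz}|\le B:=8M_1/\rho_1^2$ for $|\im z|\le\rho_1/2$.

Put $j=J(t,x)$. For all real $h$ we have
\[
0<J(t,x+h)\le j+J_x(t,x)h+\tfrac12Bh^2 .
\]
This gives Glaeser's inequality $J_x(t,x)^2\le2Bj$. Let $\eta=\frac14\sqrt{j/B}$, and note that $\eta<\rho_1/2$ because $j\le M_1$. For $|z-x|\le\eta$,
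\[
|J(t,z)-j|\le\sqrt{2Bj}\,\eta+\tfrac12B\eta^2=\Big(\frac{\sqrt2}4+\frac1{32}\Big)j<\frac j2 .
\]
Hence $q(t,\cdot)$ is injective on this disc. By Rouch\'e's theorem, its image contains the disc about $q(t,x)$ of radius
\[
\frac{j\eta}2=\frac{\rho_1\,j^{3/2}}{8\sqrt{8M_1}}\ge\mathcal R(t,x).
\]
On that disc $W=Z^0\circ q^{-1}$ is holomorphic and bounded by $\|Z(t)\|_{\rho_1,x}\le2\lambda(t)$.

Cauchy's estimate and Lemma \ref{key}(b) also give
\begin{equation}\label{anaest}
|(\partial^kW)(t,q(t,x))|\le Ck!\,\mathcal R(t,x)^{-k}\big(\|p_0\|_{\rho,x}+\zeta(x)\big).
\end{equation}
Under the last hypothesis of the theorem, the final factor is in $L^2(\K)$, and Lemma \ref{four} applies.
\end{proof}

\begin{corollary}
Let $u_0\in G^{\delta_0,s,1}(\K)$, and suppose that $u_0-u_0''$ does not change sign. Then the solution $u(t)$ of the CH equation has a bounded holomorphic extension to $|\im z|<ce^{-Ct}$ for all $t\ge0$, where $c,C>0$ depend only on $u_0$.
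\end{corollary}

\begin{proof}
The solution is global and satisfies $|u_x|\le|u|\le C\|u_0\|_{H^1}$ \cite{CE1,CE2}. For $W=(u,2)$ and $H=-u$, we therefore have $\Lambda(t)\le Ct$ and $q_x\ge e^{-Ct}$. Insert these bounds in (\ref{R}).
\end{proof}

We do not claim that this exponential rate is optimal. The exponent $3/2$ in (\ref{R}), however, cannot be lowered.

\begin{theorem}\label{sharp}
Assume (\ref{M}), $T_+<\infty$ and $\Lambda(T_+)<\infty$. Then $J(t,\cdot)$ converges uniformly in a strip to a function $J_*$ as $t\uparrow T_+$. Suppose that $J_*(x_0)=0$ and $J_*''(x_0)>0$ at some real $x_0$. Let $x_t$ be the minimum point of $J(t,\cdot)$ near $x_0$, and put $j_t=J(t,x_t)$. Then, for $t$ close to $T_+$,
\[
c\,j_t^{3/2}\le r_1\big(W(t),q(t,x_t)\big)\le C\,j_t^{3/2}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{key}(a), in a fixed strip $Y$ is bounded and $|K(Z)|\le C\lambda^D$, which is integrable in $t$. So $Y$ converges uniformly there to a limit $(J_*,p_*)$. The equation for $Y$ is linear and $Y(0,x_0)\ne0$, so the limit does not vanish at $x_0$. Thus $p_*(x_0)\ne0$.

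The lower bound is Theorem \ref{ana}. For the upper bound, use the expansion
\[
J(t,z)=j_t+\tfrac12J_{xx}(t,x_t)(z-x_t)^2+O(|z-x_t|^3).
\]
Fix a large constant $C_1$. By Rouch\'e's theorem, for $t$ close to $T_+$ the function $J(t,\cdot)$ has a zero $z_t$ in the disc $\Delta_t=\{|z-x_t|<C_1\sqrt{j_t}\}$. Also $|J|\le Cj_t$ on $\Delta_t$, so $q(t,\Delta_t)$ lies within distance $Cj_t^{3/2}$ of $q(t,x_t)$.

If $W(t)$ were holomorphic in a larger disc about $q(t,x_t)$, the identity $p=J\,(m,n)\circ q$ would hold throughout $\Delta_t$. It would give $p(t,z_t)=0$. This is impossible for $t$ close to $T_+$, since $p(t,z_t)\to p_*(x_0)\ne0$.
\end{proof}

\begin{remark}
These hypotheses do occur. Take $N=1$, $H=u_x-u$, $u_0=-\frac12\cos x$ and $v_0=0$. Then $v\equiv0$ and $\alpha_t+\alpha\alpha_x+\alpha^2=0$, with $\alpha_0=-\frac12(\cos x+\sin x)$. Solving along characteristics gives
\[
\alpha\circ q=\frac{\alpha_0}{1+t\alpha_0},\qquad
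J=\frac{1-t\cos x}{1+t\alpha_0},\qquad
m\circ q=\frac{-\cos x}{1-t\cos x}.
\]
Thus $T_+=1$, and $J_*$ has a double zero at $0$. Since $\alpha$ is bounded, so are $u=(1-\partial_x)^{-1}\alpha$ and $u_x=u-\alpha$. The radius of analyticity is therefore comparable to $(1-t)^{3/2}$ as $t\uparrow1$. The datum is entire, so (\ref{law}) is false for $b=1$.
\end{remark}

\section{Continuity of the data-to-solution map}

\begin{theorem}
Let $b\ge1$, $W_0\in G^{\delta_0,s,b}(\K)$ and $0<T<T_+$. Put
\[
\delta_*=\delta_0\Big(\inf_{[0,T]\times\K}q_x\Big)^{1/b}\ \text{ if }b>1,\qquad
\delta_*=\inf_{[0,T]\times\K}\mathcal R\ \text{ if }b=1,
\]
where $\mathcal R$ is formed with any $\rho<\delta_0$. Suppose that $W_0^l\to W_0$ in $G^{\delta_0,s,b}$. Then the solutions $W^l$ exist on $[0,T]$ for large $l$, and
\[
W^l\to W\quad\text{in }C([0,T];G^{\delta,s',b})\qquad\text{for all }\delta<\delta_*,\ s'\ge0 .
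\]
\end{theorem}

\begin{proof}
We have $p_0^l\to p_0$ in $L^2\cap L^\infty$. By Lemma \ref{lag}(ii) and (\ref{Zint}), the solutions exist on $[0,T]$ for large $l$, and $q^l-q$, $J^l-J$ and $Z^l-Z$ tend to zero uniformly. So $W^l\to W$ uniformly. By (\ref{zeta}),
\[
\sup_{0\le t\le T}|W^l(t,\cdot)|\le Ce^{-|\cdot|}*|p_0^l| ,
\]
and these majorants converge in $L^2(\K)$. Dominated convergence gives $W^l\to W$ in $C([0,T];L^2)$.

For $\rho<(\delta_0/b)^b$, the functions $x\mapsto\|p_0^l\|_{\rho,x}$ converge in $L^2\cap L^\infty$, by Lemma \ref{four} and Sobolev's inequality. Hence the constants in Lemma \ref{eul} and in (\ref{anaest}) are uniform in $l$. Fix $\delta'\in(\delta,\delta_*)$. If $b>1$, take $(1-\varepsilon)\rho$ close to $(\delta_0/b)^b$. In either case Lemma \ref{four} bounds $W$ and $W^l$ in $L^\infty(0,T;G^{\delta',0,b})$, uniformly for large $l$.

H\"older's inequality gives $\|f\|_{\delta,s',b}\le C\|f\|_{\delta',0,b}^{\vartheta}\|f\|_2^{1-\vartheta}$ for some $\vartheta<1$. This yields both the continuity in time and the convergence.
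\end{proof}

\section{Unique continuation in frequency}

We now turn to periodic solutions whose Fourier coefficients decay faster than exponentially. Let
\[
E=\{t\in I:\ W(t)\in G^{\delta,s,b}(\T)\text{ for some }\delta>0\text{ and some }b<1\}.
\]
Recall that a \emph{polar} set is a set of logarithmic capacity zero. Such a set has Hausdorff dimension zero.

\begin{theorem}\label{rigid}
Let $W$ be a periodic solution with $m_0\cdot n_0\not\equiv0$, and suppose that $E$ is not polar. Then $H(W,W_x)$ is independent of $x$ for every $t\in I$.

If in addition $N=1$, or more generally $u_j=v_j=0$ at $t=0$ for all $j\ge2$, then $W$ itself is independent of $x$.
\end{theorem}

We need two lemmas. The first is an argument of Hartogs type. It carries the decay from $E$ to all times.

\begin{lemma}\label{spread}
Suppose that $E$ is not polar, and let $I_0\subset I$ be a compact interval. Then $W$ extends holomorphically to $\Omega_0\times\C$, where $\Omega_0$ is a complex neighbourhood of $I_0$. For some $\sigma<\infty$, it satisfies there
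\begin{equation}\label{growth}
|W|+|W_z|+|W_{zz}|\le C\exp(C|\im z|^\sigma).
\end{equation}
\end{lemma}

\begin{proof}
The Fourier coefficients of $(m,n)(t)$ are
\[
c_k(t)=\frac1{2\pi}\int_0^{2\pi}e^{-ikq(t,x)}p(t,x)\,dx .
\]
Let $I_l$ be increasing compact intervals that contain $I_0$ and exhaust $I$. Then $E$ is the union of the compact sets
\[
E_l=\{t\in I_l:\ |c_k(t)|\le l\exp(-|k|^{1+1/l})\text{ for all }k\}.
\]
A countable union of compact polar sets is polar, so some $E_l$ is not polar. Put $\gamma=1+1/l$.

By Lemma \ref{lag}(ii), $(q-x,p)$ extends to a bounded holomorphic function of $t$ on an open rectangle $\Omega\supset I_l$. So each $c_k$ is holomorphic on $\Omega$, with $|c_k|\le Ce^{C|k|}$.

Choose an open rectangle $\Omega_0$ with $I_l\subset\Omega_0$ and $\overline{\Omega_0}\subset\Omega$. Since $E_l$ is not polar, its harmonic measure in the domain $\Omega\setminus E_l$ is positive. It is therefore at least some $h>0$ on $\partial\Omega_0$. The two-constants theorem \cite[Section 4.3]{Ra}, applied to each component of $c_k$, gives
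\[
|c_k(t)|\le C\exp(C|k|-h|k|^\gamma)
\]
on $\partial\Omega_0$. By the maximum principle, this holds on $\Omega_0$. Summing the Fourier series gives the claim with $\sigma=\gamma/(\gamma-1)$.
\end{proof}

The second lemma uses Barry's form of the $\cos\pi\rho$ theorem \cite{Ba}. If $P$ is a nonconstant entire function of order less than $a$, where $0<a<1$, then
\[
\log\min_{|w|=r}|P|>\cos(\pi a)\,\log\max_{|w|=r}|P|
\]
on a set of radii $r$ of positive lower logarithmic density.

\begin{lemma}\label{complete}
Let $f\not\equiv0$ be entire, $2\pi$-periodic and real on $\R$, with $|f(z)|\le C\exp(C|\im z|^\sigma)$. Then
\[
\int_0^\infty\min_{x\in\R}|f(x+iy)|^{1/2}\,dy=\infty .
\]
\end{lemma}

\begin{proof}
Write $f(z)=F(w)$ with $w=e^{-iz}$, so that $|w|=e^y$. It suffices to show that $\min_{|w|=r}|F|\ge c>0$ on a set of $r>1$ of infinite logarithmic measure.

Divide $F$ by a Weierstrass product over its zeros in $|w|>1$. The quotient has the form $w^le^{\varphi(w)}$ in $|w|>1$. Splitting the Laurent series of $\varphi$ gives
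\[
F(w)=w^lP(w)G(w),\qquad |w|>1,
\]
where $P$ is entire and $G(w)\to1$ as $w\to\infty$. The growth bound shows that $P$ has order zero.

If $P$ is transcendental, then $\max_{|w|=r}|P|$ grows faster than every power of $r$, and Barry's theorem with $a=\frac13$ gives the claim. If $P$ is a polynomial, then the Fourier series of $f$ terminates on one side. Since $f$ is real, it is then a real trigonometric polynomial, and $|F|\ge c$ for large $|w|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Lemma \ref{spread}, $W(t,\cdot)$ is entire for every $t\in I$, and (\ref{sys}) holds for complex $x=z$. Write $H(t,z)$ for the value of $H$ on the solution. Put $Q=m\cdot n$. The terms containing $\A$ cancel in the equation for $Q$, which is
\[
Q_t=HQ_z+2H_zQ .
\]
Solve (\ref{flow}) with complex initial points $z$. Wherever this flow exists,
\begin{equation}\label{quad}
Q(t,q(t,z))\,q_z(t,z)^2=Q(0,z).
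\end{equation}
So the flow preserves lengths in the metric $|Q|^{1/2}|dz|$. For CH this is the classical invariance of $\sqrt m\,dx$. Taking $z$ real shows that $Q(t,\cdot)\not\equiv0$ for every $t\in I$.

\emph{Step 1: no complex characteristic escapes.} Fix $y_0>0$ and let $\Sigma=\{|\im z|\le y_0\}$, which is compact modulo $2\pi$. Let $t_*>0$ be the supremum of the times in $I$ up to which the flow exists on all of $\Sigma$. Suppose that $t_*<T_+$.

For $t<t_*$ and $z\in\Sigma$, consider the image under $q(t,\cdot)$ of the vertical segment from $\operatorname{Re}z$ to $z$. This curve joins a real point to $q(t,z)$. By (\ref{quad}), its length in the metric $|Q(t,\cdot)|^{1/2}|dz|$ is at most
\[
L=y_0\max_\Sigma|Q(0,\cdot)|^{1/2}.
\]
By (\ref{growth}) and Lemma \ref{complete}, there is $y_1$ such that
\[
\int_0^{y_1}\min_x|Q(t,x+iy)|^{1/2}\,dy>L
\]
at $t=t_*$. By continuity, the same holds for $t$ near $t_*$. Since $Q$ is real on $\R$, it also holds with $-y$ in place of $y$. Every curve from $\R$ to $\{|\im z|\ge y_1\}$ thus has length greater than $L$.

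It follows that $|\im q(t,z)|<y_1$ for all $z\in\Sigma$ and all $t<t_*$ close to $t_*$. On each horizontal strip, $H$ and $H_z$ are bounded for $t$ near $t_*$. So the flow on $\Sigma$ continues beyond $t_*$, a contradiction. Negative times are treated in the same way. As $y_0$ is arbitrary, $q$ is defined on $I\times\C$.

\emph{Step 2: the flow is a translation.} The map $q(t,\cdot)$ is entire. It is injective by uniqueness for (\ref{flow}), and hence affine. Since $q(t,z+2\pi)=q(t,z)+2\pi$, we get $q(t,z)=z+a(t)$ with $a$ real. Therefore $H(t,z)=-a'(t)$, which is the first assertion.

\emph{Step 3: one pair of components.} The conditions $u_j=v_j=0$ for $j\ge2$ are preserved by the ordinary differential equation of Lemma \ref{lag}. So we may treat $m,n,\alpha,\beta$ as scalars, with $\A=H+2\kappa\alpha\beta$. Since $J=1$, (\ref{Yt}) gives
\[
m(t,z+a(t))=m_0(z)e^{\Phi(t,z)},\qquad
\Phi(t,z)=\int_0^t(H+2\kappa\alpha\beta)(\tau,z+a(\tau))\,d\tau .
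\]
By (\ref{growth}), the entire function $e^{\Phi(t,\cdot)}$ is a quotient of two entire functions of finite order, so it has finite order. By Hadamard's theorem, $\Phi(t,\cdot)$ is a polynomial. Being periodic, it is constant in $z$. Differentiating in $t$ and using Step 2, we find that $\alpha\beta$ is independent of $z$.

Now $m=\alpha+\alpha_z$, $n=\beta-\beta_z$ and $mn\not\equiv0$. Hence neither $\alpha$ nor $\beta$ vanishes identically, and $\alpha\beta$ is a nonzero constant at each time. So $\alpha$ is a zero-free entire function of finite order, and $\alpha_z/\alpha$ is a polynomial. This polynomial is periodic and real on $\R$, so it is a real constant. That constant is zero because $\alpha$ is periodic. Thus $\alpha$ and $\beta$ are independent of $z$, and so are $m$, $n$ and $W$.
\end{proof}

\begin{corollary}
Let $N\ge1$ and let $H$ be any real polynomial. The datum with $u_1=v_1=\cos x$ and all other components zero belongs to every space $G^{\delta,s,b}(\T)$. Nevertheless, outside a polar set of times, its solution belongs to no $G^{\delta,s,b}(\T)$ with $b<1$. The same conclusion holds for every smooth periodic solution of the CH or FORQ equation that is not constant in $x$.
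\end{corollary}

\begin{proof}
In the three cases, $m_0\cdot n_0$ equals $4\cos^2x$, $2m_0$ and $m_0^2$ respectively. None vanishes identically, so Theorem \ref{rigid} applies.
\end{proof}

\begin{remark}
The hypothesis $m_0\cdot n_0\not\equiv0$ cannot be dropped, since every pair $(u_0,0)$ is a stationary solution of the SQQ system. The proof uses periodicity in an essential way. On the line, $Q$ decays and the metric is not complete, and we leave the case $b<1$ open there.
\end{remark}

\end{document}
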